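\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Rel}{Rel}

\title[Real Reliability Roots via Vertex Substitution]{Density of Real Reliability Roots of Simple Graphs via Vertex Substitution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Omar and of Buys that the real reliability roots of connected simple graphs have closure $[-1,0]\cup\{1\}$. Replacing each vertex of a multigraph by a suitable complete bipartite graph removes all parallel edges, and it preserves any given sign change of the reliability polynomial in $(-1,0)$. The proof of this consists of one exact formula and one inequality. It also shows that simple bipartite graphs suffice.
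\end{abstract}

\maketitle

\section{Introduction}

Let each edge of a multigraph $G=(V,E)$ fail independently with probability $q$, and call the spanning subgraph formed by the remaining edges the \emph{surviving subgraph}. It is connected with probability
\[
\Rel(G;q)=\sum_{\substack{A\subseteq E\\ (V,A)\text{ connected}}}(1-q)^{|A|}q^{|E|-|A|}.
\]
This is the \emph{all-terminal reliability polynomial} of $G$; see \cite{Colbourn}. When $G$ is connected, its roots are called \emph{reliability roots}. They were first studied in connection with unimodality conjectures for the coefficients.

Brown and Colbourn \cite{BC} conjectured that all reliability roots lie in the closed unit disk. Royle and Sokal \cite{RS} found counterexamples, and Brown and Mol \cite{BMol} found roots of still larger modulus. On the real line the situation is tidier: the real reliability roots of multigraphs have closure $[-1,0]\cup\{1\}$ \cite{BC}. The examples behind this result rely on parallel edges, and forbidding these does lose some roots, such as $-1$ \cite{BD}. Brown and McMullin \cite{BMc} conjectured that the closure is nevertheless the same for simple graphs, and proved that it contains $[-0.57,0]$. Their conjecture was proved by Omar \cite{Omar} and independently by Buys \cite{Buys}.

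\begin{theorem}[Omar; Buys]\label{thm:main}
The set of real reliability roots of connected simple graphs has closure $[-1,0]\cup\{1\}$.
\end{theorem}

Both proofs substitute a dense graph for each \emph{edge} of a host. Omar puts $K_n$ minus an edge into a multigraph, and Buys, whose argument is the shorter, puts $K_n$ into a cycle. Both then need the behavior of complete graphs at negative $q$. Starting from recurrences, they estimate binomial sums of growing length, bound $\Rel(K_n;q)$ by induction, deduce that it tends to $1$, and find the leading asymptotics of a second polynomial, the split reliability of \cite{BMol}.

We avoid all of these steps by substituting $K_{k,n}$ for each \emph{vertex}. For fixed $k$, the reliability polynomial of the resulting graph is an explicit linear combination of $n$th powers, with a fixed number of terms. When $k$ is large, the coefficient of the dominant power is the reliability polynomial of the host. It is then enough to check the sign of a known polynomial at two fixed points. The host multigraphs are those of Brown and Colbourn, and the sieve that yields the formula is classical; the contribution of this note is the transfer from multigraphs to simple graphs in Proposition~\ref{prop:limit}.

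Section~\ref{sec:prelim} contains the sieve, the construction and the one inequality we need. Section~\ref{sec:main} proves the theorem, and Section~\ref{sec:future} records some questions.

\section{Preliminaries}\label{sec:prelim}

Our multigraphs are finite and loopless. One inclusion in Theorem~\ref{thm:main} is the following result, which both earlier proofs quote. We include a standard deletion--contraction argument for completeness.

\begin{proposition}[Brown and Colbourn \cite{BC}]\label{prop:BC}
Every real reliability root of a connected multigraph lies in $[-1,0)\cup\{1\}$.
\end{proposition}

\begin{proof}
For $0\le q<1$ we have $\Rel(G;q)\ge(1-q)^{|E|}>0$. For real $q$ with $|q|>1$, put $f(G)=(-1)^{|V|-1}q^{-|E|}\Rel(G;q)$. This is $1$ for a single vertex and $0$ for a disconnected multigraph. If $D$ is the set of all $d\ge1$ edges joining two adjacent vertices, then $\Rel(G;q)=q^d\Rel(G-D;q)+(1-q^d)\Rel(G/D;q)$, that is,
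\[
f(G)=f(G-D)+(1-q^{-d})f(G/D).
\]
By induction on $|E|$, we get $f(G)>0$ for every connected $G$.
\end{proof}

Write $\Pi(X)$ for the set of partitions of a nonempty finite set $X$. For a partition $\pi$ with $r$ blocks, put $\mu(\pi)=(-1)^{r-1}(r-1)!$. The next lemma is a form of M\"obius inversion on the partition lattice \cite{Rota}; see \cite{DT,Simon} for earlier uses of this tool in network reliability.

\begin{lemma}\label{lem:sieve}
Let $W$ be a nonempty set of vertices of a multigraph $H$, and let $q\in[0,1]$. For $\pi\in\Pi(W)$, let $\mathcal E_\pi$ be the event that every component of the surviving subgraph meets exactly one block of $\pi$. Then
\[
\Rel(H;q)=\sum_{\pi\in\Pi(W)}\mu(\pi)\Pr(\mathcal E_\pi).
\]
\end{lemma}

\begin{proof}
Recall that $\sum_{\pi\in\Pi(X)}\mu(\pi)$ is $1$ if $|X|=1$ and $0$ if $|X|\ge2$. Indeed, a new element can be added to a partition with $r\ge1$ blocks either in an old block or as a new block, and $r\cdot(-1)^{r-1}(r-1)!+(-1)^r r!=0$.

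Now fix the surviving subgraph and sum $\mu(\pi)$ over those $\pi$ for which $\mathcal E_\pi$ occurs. If some component misses $W$, the subgraph is disconnected and the sum is empty. Otherwise these $\pi$ correspond to the partitions of the set of components. In both cases the sum is $1$ if the subgraph is connected and $0$ if not. Take expectations.
\end{proof}

Taking $W$ to be the whole vertex set of $G=(V,E)$ gives
\begin{equation}\label{eq:host}
\Rel(G;q)=\sum_{\sigma\in\Pi(V)}\mu(\sigma)\,q^{c(\sigma)},
\end{equation}
where $c(\sigma)$ counts the edges whose ends lie in two different blocks of $\sigma$. Both sides are polynomials, so \eqref{eq:host} holds for all $q$.

\begin{definition}
Let $G=(V,E)$ be a connected multigraph, and let $k,n$ be positive integers with $k$ at least the maximum degree of $G$. For each $v\in V$ take a separate copy of $K_{k,n}$, with a set $W_v$ of $k$ \emph{ports} on one side and $n$ \emph{relays} on the other. For each edge $uv$ of $G$, join a port in $W_u$ to a port in $W_v$, using no port twice. The result is the \emph{vertex-substitution graph} $G_{k,n}$.
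\end{definition}

The graph $G_{k,n}$ is connected, and it is simple because the edges between ports form a matching. Figure~\ref{fig:sub} shows a small case.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[port/.style={circle,fill=black,inner sep=1.8pt},
                    relay/.style={circle,draw,fill=white,inner sep=1.8pt}]
  \node[port,label=left:$u$] (u) at (0,0) {};
  \node[port,label=right:$v$] (v) at (1.8,0) {};
  \draw[very thick] (u) to[bend left=30] (v);
  \draw[very thick] (u) to[bend right=30] (v);
  \node at (0.9,-1.4) {$G$};
  \foreach \i/\y in {1/0.5,2/-0.5}{
    \node[port] (a\i) at (6.4,\y) {};
    \node[port] (b\i) at (8.2,\y) {};
    \draw[very thick] (a\i) -- (b\i);
  }
  \foreach \j/\y in {1/0.9,2/0,3/-0.9}{
    \node[relay] (r\j) at (5,\y) {};
    \node[relay] (s\j) at (9.6,\y) {};
    \foreach \i in {1,2}{
      \draw (r\j) -- (a\i);
      \draw (s\j) -- (b\i);
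    }
  }
  \node at (6.5,0.95) {$W_u$};
  \node at (8.1,0.95) {$W_v$};
  \node at (7.3,-1.4) {$G_{2,3}$};
\end{tikzpicture}
\caption{Vertex substitution with $k=2$ and $n=3$. Ports are black, relays are white, and the edges inherited from $G$ are thick.}\label{fig:sub}
\end{figure}

For a partition $\tau$ of a $k$-element set, define
\[
\lambda_\tau(q)=\sum_{B\in\tau}\bigl(q^{k-|B|}-q^k\bigr).
\]
If $\tau$ partitions the neighbors of a relay and $q\in[0,1]$, this is the probability that the relay keeps at least one edge and that all its surviving edges go to the same block. When $\tau$ has one block, $\lambda_\tau(q)=1-q^k$. Our only estimate says that this case dominates.

\begin{lemma}\label{lem:gap}
Let $|q|<1$. If $k$ is sufficiently large, then $|\lambda_\tau(q)|<|1-q^k|$ for every partition $\tau$ of a $k$-element set into two or more blocks.
\end{lemma}

\begin{proof}
At most one block $B$ has more than $k/2$ elements, and it satisfies $|q|^{k-|B|}\le|q|$ because $|B|<k$. Every other block satisfies $|q|^{k-|B|}\le|q|^{k/2}$. There are at most $k$ blocks, so
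\[
|\lambda_\tau(q)|\le|q|+k|q|^{k/2}+k|q|^k .
\]
As $k\to\infty$ this bound tends to $|q|<1$, while $|1-q^k|$ tends to $1$.
\end{proof}

\section{Main Results}\label{sec:main}

Up to a positive factor, the simple graphs $G_{k,n}$ reproduce the reliability of $G$ as closely as we wish.

\begin{proposition}\label{prop:limit}
Let $G=(V,E)$ be a connected multigraph and let $q\in(-1,1)$. For every sufficiently large $k$,
\[
\lim_{n\to\infty}\frac{\Rel(G_{k,n};q)}{(1-q^k)^{n|V|}}=\Rel(G;q).
\]
\end{proposition}

As an illustration, suppose we want a root in $(-0.8,-0.7)$. Let $G$ be a triangle with every edge tripled, so that $\Rel(G;q)=(1-q^3)^2(1+2q^3)$. The last factor equals $-0.024$ at $q=-0.8$ and $0.314$ at $q=-0.7$. If we take first $k$ and then $n$ large, $\Rel(G_{k,n};q)$ has these same two signs, and so it vanishes in between.

\begin{proof}[Proof of Proposition~\ref{prop:limit}]
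Apply Lemma~\ref{lem:sieve} to $G_{k,n}$, with $W$ the set of all ports. For $\pi\in\Pi(W)$, the event $\mathcal E_\pi$ occurs exactly when
\begin{itemize}
\item the $c(\pi)$ edges joining ports in different blocks all fail, and
\item each relay keeps at least one edge, and all its surviving edges go to the same block.
\end{itemize}
The first condition and the conditions at the individual relays concern disjoint sets of edges, so they are independent. Writing $\pi_v$ for the partition that $\pi$ induces on $W_v$, we obtain
\begin{equation}\label{eq:exact}
\Rel(G_{k,n};q)=\sum_{\pi\in\Pi(W)}\mu(\pi)\,q^{c(\pi)}\prod_{v\in V}\lambda_{\pi_v}(q)^n .
\end{equation}
This polynomial identity holds on $[0,1]$, and hence for all $q$. On its right side, only the exponent $n$ depends on the number of relays.

Fix $k$ large enough for Lemma~\ref{lem:gap}, and divide \eqref{eq:exact} by $(1-q^k)^{n|V|}$. The product becomes
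\[
\prod_{v\in V}\left(\frac{\lambda_{\pi_v}(q)}{1-q^k}\right)^{n}.
\]
This equals $1$ if every $W_v$ lies within a block of $\pi$, and otherwise it tends to $0$ as $n\to\infty$. The partitions of the first kind correspond to the partitions of $V$, with the same values of $\mu$ and $c$. By \eqref{eq:host}, their terms add up to $\Rel(G;q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:BC}, and because $\Rel(K_2;1)=0$, we need only find a reliability root of a simple graph between any two numbers $a,b$ with $-1<a<b<0$.

Since $1<|a|^{-1}<|b|^{-1}$, for a large odd $d$ there is an integer $m\ge2$ with
\[
|a|^{-d}<m<|b|^{-d}.
\]
As in \cite{BC}, let $G$ be a cycle of length $m+1$ with each edge replaced by a bundle of $d$ parallel edges. It stays connected exactly when at most one bundle fails entirely, so
\[
\Rel(G;q)=(1-q^d)^{m+1}+(m+1)q^d(1-q^d)^m=(1-q^d)^m(1+mq^d).
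\]
Thus $\Rel(G;a)<0<\Rel(G;b)$. Choose $k$ so that Proposition~\ref{prop:limit} applies at both $a$ and $b$. For large $n$ we then have $\Rel(G_{k,n};a)<0<\Rel(G_{k,n};b)$. By the intermediate value theorem, the connected simple graph $G_{k,n}$ has a reliability root in $(a,b)$.
\end{proof}

The argument has two by-products. First, by enlarging $d$ we may take $m$ odd, so that $G$ is bipartite. Then so is $G_{k,n}$: give the ports at $v$ the color of $v$, and the relays at $v$ the other color. Hence Theorem~\ref{thm:main} remains true for connected simple \emph{bipartite} graphs, whereas the graphs in \cite{Buys,Omar} contain large cliques.

Second, the bound in Lemma~\ref{lem:gap} is uniform on each complex disk $|q|\le\rho<1$. For large fixed $k$, the convergence in Proposition~\ref{prop:limit} is therefore uniform there too. By Hurwitz's theorem, every root of $1+mq^d$ with $m\ge2$ and $d\ge1$ is a limit of reliability roots of simple graphs. This recovers Buys's theorem \cite{Buys} that such roots are dense in the unit disk.

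\section{Future Directions}\label{sec:future}

Our construction needs more and more ports as the target interval approaches $-1$. At $q=-1$ the partition into singletons has $|\lambda_\tau|=2k$, while $|1-q^k|\le2$, so no fixed $k\ge2$ makes Lemma~\ref{lem:gap} true on all of $(-1,0)$. Is some such density forced by a root near $-1$? In particular, what is the closure of the real reliability roots of simple planar graphs, or of simple graphs of a given maximum degree?

Buys \cite{Buys} asks whether the complex reliability roots of simple graphs and of multigraphs have the same closure. Formula \eqref{eq:exact} is valid in the whole plane, but Lemma~\ref{lem:gap} requires $|q|<1$. A substitution whose dominant term recovers the host outside the unit disk would be a natural way to approach this question.

\end{document}
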